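\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\An}{\operatorname{Aut}(F_n)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\h}{\overline{h}}
\newcommand{\HQ}{H_{\Q}}
\newcommand{\La}{{\textstyle\bigwedge}}

\title[Twisted Morita--Mumford classes as power sums]
{Twisted Morita--Mumford classes on pure braid groups are power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restricting to a small circle around each puncture, we show that the twisted
Morita--Mumford class $\h_p$ on the pure braid group is the $p$-th power sum
of $n$ classes of degree one. This gives a short proof of Kawazumi's theorem
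that the $\h_p$ are algebraically independent on the braid group $B_n$ in
total degree at most $n$.
\end{abstract}

\maketitle

\section*{Introduction}

The Morita--Mumford classes of the mapping class group satisfy no algebraic
relation in the stable range, by work of Miller \cite{Mi} and Morita
\cite{Mo}. Kawazumi constructed versions of them with twisted coefficients
\cite{Ka1}, and later extended some of these to the automorphism group of a
free group \cite{Ka2}.

Let $F_n$, $n\geq 2$, be free on $x_1,\dots,x_n$. Write $H$ for its
abelianization, $X_i\in H$ for the class of $x_i$, and $\HQ:=H\otimes\Q$.
Among the extended classes are
\[
\h_p\in H^p(\An;\La^p\HQ),\qquad p\geq 1.
\]
We give $\h_p$ the total degree $2p$, and restrict it to the braid group
$B_n$ along Artin's representation $B_n\to\An$. The purpose of this note is
to give a simpler proof of the following result.

\begin{theorem}[Kawazumi {\cite[Theorem 1]{Ka3}}]\label{main}
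No non-zero rational polynomial of total degree at most $n$ in
$\h_1,\h_2,\dots$ vanishes in $H^*(B_n;\La^*\HQ)$.
\end{theorem}

We also obtain the finer statement \cite[Theorem 3.1]{Ka3}, which is
Theorem~\ref{fine} below.

Kawazumi's proof has two main inputs. The first is an additivity property of
$\h_p$. It is deduced from \cite[Theorem 4.1]{Ka2}, which expresses the
classes through the Johnson cocycle of a Magnus expansion. The second is the
non-vanishing of $\h_{n-1}$ on the pure braid group $P_n$. It is deduced from
Arnol'd's computation of $H^*(P_n)$ \cite{Ar} and a bound on the
cohomological dimension of $P_n$. We know of no other proof for $B_n$. The
stable cohomology of $\An$ with these coefficients has since been computed
(Randal-Williams \cite{RW2}, Djament \cite{D}), but independence on $\An$
does not imply independence on a subgroup.

We replace both inputs by the formula
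\[
\h_p|_{P_n}=y_1^p+\dots+y_n^p,\qquad y_i:=\sum_{j\neq i}\omega_{ij}X_j,
\]
where $\omega_{ij}$ is the winding number of the $i$-th string around the
$j$-th. It follows in a few lines from the definition of $\h_p$
(Section~\ref{sec2}). The theorem is then read off by pulling back to tori
(Section~\ref{sec3}). The only outside facts used are the Fadell--Neuwirth
fibration and the formal properties of the Gysin map listed in
Section~\ref{sec1}.

Several ingredients come from earlier work. The expression \eqref{k0}, and
the plan of using one test for each partition to get a triangular system, are
taken from \cite{Ka3}. Kuno and Yaguchi \cite{KY} describe the Johnson
cocycle on $B_n$ by functions that restrict to the $y_i$ on $P_n$. The case
$p=1$ of the formula follows from their result, and already from
\cite[Lemma 2.2]{Ka3}. A related idea is Randal-Williams' interpretation of
$\h_p$ through the transfer of the $p$-th power of a Chern class \cite{RW1}.
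Our tori are a form of the well-known planetary systems in configuration
spaces; see Sinha \cite{S}. Tori indexed by pairs of partitions were used by
Katada \cite{Kat} to detect contractions of powers of the Johnson
homomorphism on the IA--automorphism group.

\section{The classes $\h_p$ on the automorphism group}\label{sec1}

Let $F\to E\xrightarrow{\pi}G$ be an extension of groups with $F$ free, and
let $M$ be a $G$--module. The Lyndon--Hochschild--Serre spectral sequence
\cite{HS} has only two rows, so it provides the \emph{Gysin map}
\[
\pi_\sharp\colon H^{p+1}(E;M)\to E_\infty^{p,1}\subset
H^p\bigl(G;\Hom(H_1(F),M)\bigr).
\]
This map is natural in the extension and in $M$. If $E=\Z\times G$ and
$t\in H^1(E;\Z)$ is the first projection, then
\begin{equation}\label{product}
\pi_\sharp(t\cup\pi^*a)=a\qquad\text{for } a\in H^p(G;M).
\end{equation}

We recall the definition of $\h_p$ from \cite{Ka2,Ka3}. Take the extension
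\begin{equation}\label{univ}
F_n\to F_n\rtimes\An\xrightarrow{\pi}\An,
\end{equation}
and let $k_0\in H^1(F_n\rtimes\An;H)$ be the class of the cocycle sending
$(\gamma,\varphi)$ to the image of $\gamma$ in $H$. Put
\[
h_p:=\pi_\sharp\bigl(k_0^{\otimes(p+1)}\bigr)\in
H^p\bigl(\An;\Hom(H,H^{\otimes(p+1)})\bigr).
\]
Then $\h_p\in H^p(\An;H^{\otimes p})$ is the image of $h_p$ under the
contraction
\begin{equation}\label{contr}
\Hom(H,H\otimes H^{\otimes p})\to H^{\otimes p},\qquad
u\mapsto\sum_{i=1}^n(X_i^*\otimes 1)\bigl(u(X_i)\bigr),
\end{equation}
where $\{X_i^*\}$ is the basis dual to $\{X_i\}$. We keep the name $\h_p$
after projecting $H^{\otimes p}\to\La^p\HQ$. Other conventions for the sign
in \eqref{product}, or for passing from alternating tensors to $\La^p\HQ$,
multiply each $\h_p$ by a non-zero constant. This has no effect on
independence.

Products in $H^*(-;\La^*\HQ)$ are formed with the cup product and the wedge
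product of the coefficients. The subalgebra $\bigoplus_pH^p(-;\La^p\HQ)$ is
commutative, because the two signs cancel.

\section{Evaluation on the pure braid group}\label{sec2}

Let $Y_n\subset\C^n$ be the space of $n$--tuples of distinct points. By
Fadell and Neuwirth \cite{FN}, forgetting the last point is a fiber bundle
$Y_{n+1}\to Y_n$ with fiber $\C\setminus\{z_1,\dots,z_n\}$, and these spaces
are aspherical. We identify the cohomology of $Y_n$ with that of
$P_n=\pi_1(Y_n)$. The bundle gives an extension
\begin{equation}\label{pure}
F_n\to P_{n+1}\xrightarrow{\pi}P_n,
\end{equation}
in which $x_j$ is a positive meridian around $z_j$. It is split by the
section $s$ given by $z_{n+1}=1+\sum_{j\leq n}|z_j|$. The resulting action of
$P_n$ on $F_n$ is Artin's representation (see \cite[Chapter 1]{B}), so
\eqref{pure} is the pullback of \eqref{univ}. Since $P_n$ acts trivially on
$H$, all coefficients on $P_n$ and $P_{n+1}$ are untwisted.

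For $i\neq j$, let $\omega_{ij}=\omega_{ji}$ be the pullback of the positive
generator of $H^1(\C\setminus\{0\};\Z)$ by the function $z_i-z_j$. Then
\begin{equation}\label{k0}
k_0=\sum_{j=1}^n\omega_{j,n+1}X_j\in H^1(P_{n+1};H)=\Hom(P_{n+1},H).
\end{equation}
Indeed, both sides send $x_j$ to $X_j$. Both vanish on $s_*(P_n)$, the right
side because every $z_{n+1}-z_j$ has positive real part along the section.

\begin{prop}\label{power}
Let $y_i:=\sum_{j\neq i}\omega_{ij}X_j\in H^1(P_n;H)$. For all $p\geq 1$,
\[
\h_p|_{P_n}=\sum_{i=1}^n y_i^{\otimes p}\in H^p(P_n;H^{\otimes p}).
\]
\end{prop}

\begin{proof}
By \eqref{k0}, the map $X_i^*$ sends $k_0$ to $\omega_{i,n+1}$. So
\eqref{contr} and naturality give
\begin{equation}\label{sum}
\h_p|_{P_n}=\sum_{i=1}^n
\pi_\sharp\bigl(\omega_{i,n+1}\cup k_0^{\otimes p}\bigr)(X_i).
\end{equation}
To compute the $i$-th summand, let the last point circle around $z_i$:
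\[
\nu_i\colon S^1\times Y_n\to Y_{n+1},\qquad
(\zeta,z)\mapsto\bigl(z,\ z_i+\varepsilon(z)\zeta\bigr),
\]
where $\varepsilon(z):=\frac12\min_{j\neq k}|z_j-z_k|$. Then
$\nu_i^*\omega_{i,n+1}$ is the generator $t$ of $H^1(S^1;\Z)$. For $j\neq i$
we have $\nu_i^*\omega_{j,n+1}=\omega_{ij}$, as one sees by shrinking
$\varepsilon$ to $0$. Since $t\cup t=0$,
\[
\nu_i^*\bigl(\omega_{i,n+1}\cup k_0^{\otimes p}\bigr)
=t\cup(tX_i+y_i)^{\otimes p}=t\cup y_i^{\otimes p}.
\]
Now $\nu_i$ is a map of bundles over $Y_n$. It therefore induces a morphism
from the extension $\Z\to\Z\times P_n\to P_n$ to \eqref{pure}, which is the
identity on $P_n$ and sends $1\in\Z$ to a conjugate of $x_i$. By naturality
and \eqref{product}, the $i$-th summand of \eqref{sum} is $y_i^{\otimes p}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell>0)$ of $q$, put
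$\h_\lambda:=\h_{\lambda_1}\cdots\h_{\lambda_\ell}$. These are exactly the
monomials of total degree $2q$. If $2q\leq n$, every partition of $q$ has at
most $n-q$ parts. So Theorem~\ref{main} follows, by restriction to $P_n$, from
the next statement.

\begin{thm}[{\cite[Theorem 3.1]{Ka3}}]\label{fine}
As $\lambda$ runs over the partitions of $q$ with at most $n-q$ parts, the
classes $\h_\lambda\in H^q(P_n;\La^q\HQ)$ are linearly independent.
\end{thm}

This in turn is a consequence of the following lemma. Given a non-trivial
relation $\sum c_\mu\h_\mu=0$, choose $\lambda$ with $c_\lambda\neq0$ and with
as many parts as possible. Applying the map $\Phi$ of the lemma yields
$c_\lambda=0$, a contradiction.

\begin{lem}\label{test}
Let $\lambda$ be a partition of $q$ with $\ell\leq n-q$ parts. There is a
linear map $\Phi$ on $H^q(P_n;\La^q\HQ)$ such that $\Phi(\h_\lambda)\neq0$,
while $\Phi(\h_\mu)=0$ for every other partition $\mu$ of $q$ with at most
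$\ell$ parts.
\end{lem}

\begin{proof}
As $\ell+q\leq n$, we can choose disjoint subsets
$J_1,\dots,J_\ell$ of $\{\ell+1,\dots,n\}$ with $|J_k|=\lambda_k$. Let $J$ be
their union and $T:=(S^1)^J$, and let $\{t_j\}_{j\in J}$ be the standard basis
of $H^1(T;\Z)$. Define $f\colon T\to Y_n$ by letting the points labeled by
$J_k$ orbit the $k$-th point at different distances:
\[
z_i=i\quad(i\notin J),\qquad z_j=k+3^{-j}\zeta_j\quad(j\in J_k,\
\zeta_j\in S^1).
\]
Let $\Phi$ be the algebra homomorphism on $H^*(Y_n;\Q)\otimes\La^*\HQ$ that
applies $f^*$ and sets $X_i=0$ for all $i\notin J$. Put $\eta_i:=\Phi(y_i)$.

If $z_i$ and $z_j$ stay near different integers, then $f^*\omega_{ij}=0$,
since the real part of $z_i-z_j$ has constant sign. So $\eta_i$ involves only
the $X_j$ with $j$ in the set
\[
S_i:=\begin{cases}
J_i&\text{if } i\leq\ell,\\
J_k\setminus\{i\}&\text{if } i\in J_k,\\
\emptyset&\text{otherwise.}
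\end{cases}
\]
For $k\leq\ell$ we have $\eta_k=\sum_{j\in J_k}t_jX_j$. The elements $t_jX_j$
commute and have square zero. Hence $\eta_k^{\lambda_k+1}=0$, and
\begin{equation}\label{top}
\eta_1^{\lambda_1}\cdots\eta_\ell^{\lambda_\ell}
=\lambda_1!\cdots\lambda_\ell!\,\prod_{j\in J}(t_jX_j)\neq0.
\end{equation}

Now let $\mu$ be a partition of $q$ with $m\leq\ell$ parts. By
Proposition~\ref{power},
\[
\Phi(\h_\mu)=\sum_{1\leq i_1,\dots,i_m\leq n}
\eta_{i_1}^{\mu_1}\cdots\eta_{i_m}^{\mu_m}.
\]
Consider a non-zero term. It has exterior degree $q=|J|$, so it involves every
$X_j$ with $j\in J$. Thus $S_{i_1},\dots,S_{i_m}$ cover $J$. Each $S_i$ lies
in one of the $\ell\geq m$ disjoint non-empty sets $J_k$, so $m=\ell$ and each
$J_k$ is one of $S_{i_1},\dots,S_{i_m}$. But $S_i=J_k$ only for $i=k$. The
term is therefore $\eta_1^{a_1}\cdots\eta_\ell^{a_\ell}$ for a rearrangement
$(a_k)$ of $\mu$. As it is non-zero, $a_k\leq\lambda_k$ for all $k$, and
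equality holds because both sequences have sum $q$.

So a non-zero term can occur only when $\mu=\lambda$, and each such term
equals \eqref{top}. For $\mu=\lambda$ there is at least one, given by
$(i_1,\dots,i_\ell)=(1,\dots,\ell)$.
\end{proof}

Theorems \ref{fine} and \ref{main} are now proved.

\section{Concluding remarks}\label{sec4}

The maps $\nu_i$ determine the uncontracted classes $h_p$ on $P_n$ as well.
Taking the coefficient of $t$ in $(tX_i+y_i)^{\otimes(p+1)}$ gives
\[
h_p|_{P_n}(X_i)=\sum_{a+b=p}(-1)^a\,
y_i^{\otimes a}\otimes X_i\otimes y_i^{\otimes b}.
\]
For $p=1$ this is $X_i\otimes y_i-y_i\otimes X_i$. It agrees with the values
of the Johnson cocycle that are computed from the Magnus expansion in
\cite[Lemma 2.2]{Ka3} and \cite{KY}.

Proposition~\ref{power} holds over $\Z$, and the proof of Lemma~\ref{test}
shows that
\[
\Phi(\h_\lambda)=\prod_p m_p!\cdot\prod_k\lambda_k!\cdot\prod_{j\in J}(t_jX_j),
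\]
where $m_p$ is the number of parts of $\lambda$ equal to $p$. Thus
Theorem~\ref{fine} remains true with $\Q$ replaced by any field of
characteristic greater than $q$.

\end{document}
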